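\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HS}{\mathrm{HS}}

\title{\bf Interacting quantum exclusion processes,\\ Nyquist dephasing and free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the steady coherences of the open quantum symmetric simple exclusion process perturbed by a weak Hamiltonian interaction. On a chain of length $N$, they start to feel the interaction at strength $\lambda\sim N^{-3/2}$. At this scale we prove that the coherence matrix is an average of non-interacting ones in a random potential, which is the Gaussian density fluctuation field of the classical exclusion process. This gives all loop moments. It also gives a derivation, from a many-body evolution, of the Altshuler--Aronov--Khmelnitsky dephasing law, with coherence length $\lambda^{-2/3}$. Entanglement is more robust: the extensive part of the mean von Neumann entropies keeps its non-interacting value for all $\lambda\ll N^{-4/3}$. There is thus a regime where the two-point function is classical while the mutual information obeys a volume law.
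\end{abstract}

\tableofcontents

\section{Introduction and Summary}

The quantum symmetric simple exclusion process (Q-SSEP) \cite{BJ} describes fermions hopping with Brownian amplitudes between two reservoirs. Its steady state carries long range coherences whose statistics are given by free cumulants \cite{Biane,HB}. Bauer, Bernard, Biane and Hruza \cite{BBBH} showed that these free cumulants encode the large deviation function of the classical SSEP. They also produce a volume law for the mutual information \cite{GH,BH}. The motivation behind these works is to extend the macroscopic fluctuation theory to quantum systems \cite{B21,B26}, and to decide how universal the role of free probability is. All the exact results just quoted rely on the Hamiltonian being quadratic.

Less is known with interactions. Gullans and Huse \cite{GH} found that the volume law is lost in chaotic circuits. Bernard, H\"ubner and Scopa \cite{BHS} recently studied a Q-SSEP whose Brownian amplitudes depend weakly on the nearby occupations. Under a factorization ansatz, they found that a coupling of order $1/N$ adds a mass term to the loop equations. Noisy interactions are also studied in \cite{SN}. Electrons in a wire, on the other hand, interact through a static potential. For them the accepted picture is that of Altshuler, Aronov and Khmelnitsky (AAK) \cite{AAK}: each electron sees the others as a classical Gaussian potential, the Nyquist noise. The version with a short range interaction, where this noise is diffusive, is analysed in \cite{DF}. To our knowledge this picture has not been derived rigorously from a many-body evolution.

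We address the following question: what becomes of the coherences and of the entanglement of Q-SSEP when a static interaction is switched on?

Let $\Lambda=\{1,\dots,N-1\}$, let $c_j$ be fermionic annihilation operators and $\hat n_j=c_j^\dag c_j$. Fix a real, even, finitely supported function $v$ on $\mathbb Z$ with $v(0)=0$ and $\sum_r v(r)=1$, and fix reservoir densities $\alpha,\beta\in(0,1)$. In diffusive time units the model is
\begin{align}
dH_t&=N\sum_{j=1}^{N-2}\big(c_{j+1}^\dag c_j\,dW^j_t+c_j^\dag c_{j+1}\,d\overline W^j_t\big)+\frac{\lambda N^2}{2}\sum_{i,j\in\Lambda}v(i-j)\,\hat n_i\hat n_j\,dt,\nonumber\\
d\rho_t&=-i[dH_t,\rho_t]-\tfrac12[dH_t,[dH_t,\rho_t]]+N^2\mathcal L_{\rm bdry}(\rho_t)\,dt.\label{model}
\end{align}
The $W^j$ are independent complex Brownian motions with $dW^jd\overline W^j=dt$. The Lindbladian $\mathcal L_{\rm bdry}$ has jump operators $c_1^\dag,c_1,c_{N-1}^\dag,c_{N-1}$ with respective rates $\alpha,1-\alpha,\beta,1-\beta$. Equation \eqref{model} defines a Feller process on the compact set of density matrices commuting with the particle number. We take any stationary version $(\rho_t)_{t\in\mathbb R}$ and study the coherence matrix
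\[
G_{ij}=\Tr(\rho_t\,c_j^\dag c_i).
\]
We write $\tr=N^{-1}\Tr$ and $\|A\|_1=\tr|A|$ for one-body matrices. A function $f$ on $[0,1]$ is identified with the diagonal matrix of entries $f(j/N)$.

The noise averaged occupations follow the classical SSEP for every $\lambda$. The mean profile is $\bar n(x)=\alpha+(\beta-\alpha)x$, and we set $\chi=\bar n(1-\bar n)$. The density fluctuations of the SSEP converge \cite{LMO} to the stationary Gaussian field $\phi(x,t)=\sum_{k\ge1}\phi_k(t)e_k(x)$, where $e_k(x)=\sqrt2\sin\pi kx$ and
\begin{equation}\label{OU}
d\phi_k=-\pi^2k^2\phi_k\,dt+dM_k,\qquad d\langle M_k,M_l\rangle=2\Big(\int_0^1\chi\, e_k'e_l'\,dx\Big)dt .
\end{equation}
We take $\phi$ independent of $W$, and denote by $\phi^K$ its truncation to the modes $k\le K$.

For a continuous real function $w(x,t)$, let $G^w$ be the coherence matrix of the \emph{non-interacting} process, driven by the same Brownian motions since time $-\infty$, in which the interaction is replaced by the potential $\sum_j(u_j+w(j/N,t))\hat n_j$. Here $u_j=\lambda N^2\sum_{i\in\Lambda}v(j-i)\bar n(i/N)$ is the Hartree potential. Our first result compares $G$ and $G^w$ for a given realization of $W$.

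\begin{thm}\label{T1}
If $N^{3/2}\lambda\to g\in\mathbb R$, then
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\ \E\,\big\|G-\E_\phi\big[G^{g\phi^K}\big]\big\|_1=0 .
\]
\end{thm}

Each $G^w$ is, up to diagonal phases, a copy of the Q-SSEP matrix. The interacting limit is therefore a classical average of the objects described by free probability, and the weights are supplied by classical fluctuating hydrodynamics. This representation makes the limit computable.

Let $B,B'$ be independent Brownian motions with generator $\partial_x^2$, both started at $x$, and let $\tau$ be the first time one of them leaves $(0,1)$. For fixed paths, set
\[
Q_s=\operatorname{Var}_\phi\int_0^s\big(\phi(B_r,r)-\phi(B'_r,r)\big)dr .
\]
With $q_t$ the heat kernel of $\partial_x^2$ on $\mathbb R$, the analogous quantity on the line is
\[
Q_*=\int_0^1\!\!\int_0^1\big(q_{|t-r|}(B_t-B_r)+q_{|t-r|}(B'_t-B'_r)-2q_{|t-r|}(B_t-B'_r)\big)\,dt\,dr .
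\]

\begin{thm}\label{T2}
Suppose that $N^{3/2}\lambda\to g$, and let $f_1,\dots,f_n$ be piecewise continuous. Then $\tr(Gf_1\cdots Gf_n)$ converges in probability to a constant, given by \eqref{rec} and \eqref{loops} below. In particular, in probability,
\begin{equation}\label{two}
\frac1N\sum_{i\ne j}f_1(\tfrac iN)f_2(\tfrac jN)|G_{ij}|^2\to2(\beta-\alpha)^2\int_0^\infty\!\! ds\int_0^1\!\! dx\ \E_x\big[f_1(B_s)f_2(B'_s)\,e^{-g^2Q_s};\,\tau>s\big].
\end{equation}
The total coherence $\mathcal C(g)$, obtained for $f_1=f_2=1$, equals $(\beta-\alpha)^2/12$ at $g=0$, and
\begin{equation}\label{aak}
\lim_{|g|\to\infty}|g|^{4/3}\,\mathcal C(g)=2\,\Gamma(\tfrac53)\,\E\big[Q_*^{-2/3}\big]\,(\beta-\alpha)^2\int_0^1\chi(x)^{-2/3}dx<\infty .
\end{equation}
\end{thm}

Formula \eqref{two} is a path integral of the AAK type. For small $s$, the variance $Q_s$ is of order $\chi s^{3/2}$, so the damping is not that of a mass term. In lattice units the dephasing time is of order $(\lambda^2\chi)^{-2/3}$ and the coherence length is of order $(\lambda^2\chi)^{-1/3}$.

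One might expect the state to become classical once this length is small compared with $N$. Our last result shows that it does not. For a finite union of intervals $I\subset[0,1]$, let $S(\rho_I)$ be the von Neumann entropy of the fermions in $NI$. Put $\s(x)=-x\log x-(1-x)\log(1-x)$. The entropy density of the non-interacting model is $s_I=\lim\E\tr\s(G^0_I)$, where $G^0_I$ is the block of $G^0$ indexed by $NI$. It was computed by free probability in \cite{BH}.

\begin{thm}\label{T3}
If $N^{4/3}\lambda\to0$, then $N^{-1}\E\,S(\rho_I)\to s_I$ for every $I$. If $I$ lies to the left of $J$, the limiting mutual information per site satisfies
\[
s_I+s_J-s_{I\cup J}\ \ge\ 4(\beta-\alpha)^2\int_I\int_J x(1-y)\,dy\,dx .
\]
\end{thm}

Take $\alpha\ne\beta$ and let $N^{3/2}\lambda$ diverge slowly enough. By Theorem \ref{T2} and a diagonal argument, $N^{-1}\sum_{i\neq j}|G_{ij}|^2\to0$. By Theorem \ref{T3}, the volume law persists with an unchanged coefficient.

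We do not prove that the coherences vanish for every $\lambda\gg N^{-3/2}$, nor that the exponent $4/3$ in Theorem \ref{T3} is optimal. The noisy interactions of \cite{BHS} are not covered.

The proofs use neither many-body replicas nor an expansion in $\lambda$. We guess the vector obtained by removing one fermion from the evolved state, and we compute the overlap of the guess with the true vector. This overlap is exactly an expectation for the classical stirring process. Section 2 establishes this identity and the one classical estimate that we need. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5. A small ball estimate for $Q_s$ is given in the Appendix.

\section{Interacting Fermions and the Stirring Process}

This section reduces the overlaps used later to classical expectations, and shows that only long wavelengths contribute to them.

\subsection{Notation and gauge invariance}

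We put $g_N=N^{3/2}\lambda$. Constants $C$ never depend on $N$, and subscripts record their dependence on auxiliary parameters. The lattice gradient $\nabla$ includes a factor $N$. The corresponding Dirichlet Laplacian $\Delta_N$ on $\Lambda$ has eigenfunctions $e_k$, $1\le k<N$, which are orthonormal for $N^{-1}\sum_j$. Its eigenvalues are $-\mu_k$, with
\[
\mu_k=4N^2\sin^2(\pi k/2N)\in[4k^2,\pi^2k^2].
\]

With $E_{ij}$ the matrix units, let $dh=N\sum_j(E_{j+1,j}dW^j+E_{j,j+1}d\overline W^j)$. The increment of a matrix $A$ under conjugation by $e^{-idh}$ is
\[
\D A=-i[dh,A]-\tfrac12[dh,[dh,A]] .
\]
The non-interacting matrices satisfy $0\le G^w\le1$ and
\begin{equation}\label{free}
dG^w=\D G^w-i[u+w,G^w]\,dt+N^2\big(D_\partial-\tfrac12\{I_\partial,G^w\}\big)dt ,
\end{equation}
where $I_\partial=E_{11}+E_{N-1,N-1}$ and $D_\partial=\alpha E_{11}+\beta E_{N-1,N-1}$. The homogeneous equation is solved by conjugation with a contraction, and the mean diagonal of its solution evolves by $\Delta_N$. Hence the solution started at $-\infty$ is well defined, and the solution $\tilde G^w$ started from $0$ at time $0$ satisfies
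\begin{equation}\label{forget}
\E\|G^w_T-\tilde G^w_T\|_1\le e^{-4T},\qquad \|\tilde G^w_T-\tilde G^{w'}_T\|\le2\int_0^T\|w-w'\|_\infty dt .
\end{equation}

We often use \emph{gauge invariance}. A one-body potential, which may contain instantaneous phase kicks, commutes with the interaction. It can be removed by conjugating with on-site phases, at the price of multiplying each $dW$ by a phase. If the potential is adapted, L\'evy's theorem shows that the new noises are again independent complex Brownian motions.

\subsection{Explicit reservoirs}

We work on a time interval $[0,T]$ and make the evolution unitary. Attach $M$ new sites to the site $1$ and $M$ new sites to the site $N-1$. Each new edge carries an independent Brownian hopping term of amplitude $N/\sqrt M$. Call $R$ the set of new sites, and put $\nu_y=\alpha$ or $\beta$ according to the side of $y\in R$. Interactions and potentials act on $\Lambda$ only.

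Give each $y\in R$ a partner mode $\tilde y$ which takes no part in the dynamics, and set
\[
d_y=\sqrt{\nu_y}\,c_y+\sqrt{1-\nu_y}\,c_{\tilde y},\qquad d'_y=\sqrt{1-\nu_y}\,c_y-\sqrt{\nu_y}\,c_{\tilde y}.
\]
The initial vector $\psi$ has all modes $d_y$ filled, all modes $d'_y$ empty, and the chain in the state $\rho_0$, purified by an auxiliary tensor factor.

Let $\U$ be the many-body propagator on $[0,T]$. Let $U^w$ be the one-body propagator with the same noises and the potential $u+w$. Let $D$ be the diagonal matrix equal to $\nu_y$ on $R$ and to $0$ elsewhere.

\begin{lem}\label{dil}
As $M\to\infty$, the restriction of $\U\psi$ to the chain tends in probability to $\rho_T$, and the block $(U^wDU^{w\dag})_\Lambda$ tends in probability to $\tilde G^w_T$.
\end{lem}
\begin{proof}
Let $O$ be an even observable of the chain. The left edges contribute to $d\langle O\rangle$ the boundary drift of \eqref{model}, with $\alpha$ replaced by the operator $\hat\alpha=M^{-1}\sum_y\hat n_y$. The averaged occupations follow a classical exclusion process, so $\E\langle(\hat\alpha-\alpha)^2\rangle\to0$.

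A one-body matrix is at most $1$, hence $\sum_y|\langle c_y^\dag O'\rangle|^2\le\|O'\|^2$ for any $O'$. The martingale due to these edges therefore has quadratic variation $O(N^2/M)$. The right edges are treated in the same way, and Gronwall's lemma for the finite linear system \eqref{model} gives the first claim. The second is the same statement for the non-interacting chain started empty.
\end{proof}

From now on, \emph{the limit $M\to\infty$ is always taken first}, and is not written.

\subsection{A Feynman--Kac formula}

In the stirring process, each edge exchanges the contents of its two ends at a rate $\kappa$ equal to the square of its hopping amplitude. Let $\eta(t)$ be the occupation configuration, started from the averaged law of the occupations in $\psi$. Let $X^y_t$ be the position of the content which started at $y$; we call $y$ its label. We write $\bar\eta_j=\eta_j-\bar n(j/N)$ and
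\[
\Theta_y=\lambda N^2\int_0^T\mathbf 1_{X^y_t\in\Lambda}\sum_{i\in\Lambda}v(X^y_t-i)\,\bar\eta_i(t)\,dt .
\]

For $a=\prod_na_n(\eta(t_n))$ with $t_1<\dots<t_L$, let $\U[a]$ be the propagator with the diagonal operator $a_n(\hat n)$ inserted at time $t_n$. By linearity, $\U[a]$ is defined for every function $a$ of $\eta(t_1),\dots,\eta(t_L)$.

\begin{lem}\label{FK}
Let $a,b$ be two such functions, let $w$ be a deterministic potential (kicks allowed), and let $S\subset\Lambda\cup R$. Then
\begin{align}
\E\big\langle\U[b]\psi,\ \U[a]\psi\big\rangle&=\E\big[\,\overline{b(\eta)}\,a(\eta)\big],\label{FK1}\\
\E\sum_{x\in S}\big\langle U^w_{xy}\,\U[b]c_y\psi,\ c_x\U[a]\psi\big\rangle&=\E\Big[\eta_y(0)\,\mathbf 1_{X^y_T\in S}\ \overline{b(\eta-\delta_{X^y})}\,a(\eta)\,e^{-i\Theta_y+i\int_0^Tw(X^y_t,t)dt}\Big].\label{FK2}
\end{align}
\end{lem}
\begin{proof}
The averaged noise of an edge acts on diagonal operators by $\kappa(\text{exchange}-1)$, and the interaction commutes with them. This gives \eqref{FK1}.

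For \eqref{FK2}, evolve a family of operators $(O_y)$ backwards in time by
\[
O_y\mapsto\E\sum_x\overline{U^w_{xy}}\ \U^\dag O_x\,\U .
\]
We claim that the form $O_y=\Psi_y(\hat n)c_y$ is preserved, and we compute the generator acting on $\Psi$.

An edge not containing $y$ commutes with $c_y$ and acts on $\Psi_y$ as above. For an edge $\{x,y\}$, the function $\Psi_y$ only matters on configurations where $y$ is empty, and similarly for $\Psi_x$. Both can thus be taken to depend on the two sites through $\hat n_x+\hat n_y$, which the edge conserves. In vector notation, $(O_x,O_y)=(\Psi^++\Psi^-\sigma^z)(c_x,c_y)$ with $\Psi^\pm=\frac12(\Psi_x\pm\Psi_y)$.

If $U$ is the $2\times2$ propagator of the edge, then $\U^\dag c\,\U=Uc$. So the evolution only replaces $\sigma^z$ by $\E\,U^\dag\sigma^zU=e^{-2\kappa t}\sigma^z$. This is the generator which exchanges the tagged site with its neighbour at rate $\kappa$. No fermionic sign appears.

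The interaction and the potential multiply $\Psi_y$ at the rate
\[
-i\lambda N^2\sum_iv(y-i)\hat n_i+i(u_y+w_y)
\]
when $y\in\Lambda$. An insertion multiplies it by $\overline{b_n(\hat n)}\,a_n(\hat n+\delta_y)$. The classical Feynman--Kac formula now gives $\Psi_y$ at time $0$, and $\E\langle c_y\psi,\Psi_y(\hat n)c_y\psi\rangle$ is the right side of \eqref{FK2}.
\end{proof}

When $M\to\infty$, the process seen on $\Lambda$ becomes the stationary open stirring process. At rate $N^2$, the label at an end site dies and is replaced by a new one, occupied with probability $\alpha$ or $\beta$. The number of labels which visit $\Lambda$ is at most $N$ plus a Poisson variable of mean $2N^2T$. Sums of bounded functionals over these labels therefore pass to the limit.

Define $Y(f)=N^{-1/2}\sum_jf(j/N)\bar\eta_j$ and $Y_k=Y(e_k)$. The SSEP generator multiplies $Y_k$ by $-\mu_k$, and the quadratic variation of $Y_k$ has rate at most $N^{-1}\sum_j(\nabla e_k)^2=\mu_k$. By stationarity,
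\begin{equation}\label{Y}
\E Y_k^2\le\tfrac12,\qquad \E\,Y_k(t)Y_k(s)=e^{-\mu_k|t-s|}\,\E Y_k^2 .
\end{equation}

\subsection{Short wavelengths do not dephase}

Put $\hat v_k=\sum_rv(r)\cos(\pi kr/N)$. With the convention $e_k=0$ outside $\Lambda$, let
\[
\Theta_y^K=g_N\int_0^T\sum_{k\le K}\hat v_k\,e_k(X^y_t/N)\,Y_k(t)\,dt .
\]

\begin{lem}\label{UV}
For $1\le K\le N^{1/3}$, we have $\E\sum_y(\Theta_y-\Theta^K_y)^2\le C_T\,g_N^2N/K$, where the sum runs over all labels.
\end{lem}
\begin{proof}
We use the martingale method of \cite{KV}, with the explicit corrector
\[
F(j,\eta)=\sum_{K<k<N}\frac{\hat v_k}{2\mu_k}\,e_k(j/N)\,Y_k(\eta).
\]
It vanishes for $j=0$ and $j=N$, that is for a dead label. The generator $\mathcal A$ of the pair $(X^y,\eta)$ is the sum of $\Delta_N$, of the SSEP generator, and of a term due to simultaneous jumps. We have $(\nabla e_k)^2(j)=\mu_k\big(1+\cos\frac{\pi k(2j+1)}N\big)$. With $\eta_0=\alpha$ and $\eta_N=\beta$, this gives
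\[
\mathcal AF=-\sum_{K<k<N}\hat v_ke_k(j/N)Y_k+\frac1{2\sqrt N}\sum_\pm(\eta_j-\eta_{j\pm1})\sum_{K<k<N}\hat v_k\Big(1+\cos\frac{\pi k(2j\pm1)}N\Big).
\]

Let $\partial$ be the set of sites whose distance to $\{0,N\}$ is at most the range of $v$. We have $\sum_{0<k<N}\hat v_k\cos(\pi kr/N)=N\sum_lv(r+2lN)+O(1)$. Since $v(0)=0$, the second term in $\mathcal AF$ is $O(K/\sqrt N+\sqrt N\mathbf 1_{j\in\partial})$. Moreover $e_k$ is an eigenfunction of the convolution by $v$, so that
\[
\sum_{0<k<N}\hat v_ke_k(j/N)Y_k=\sqrt N\sum_{i\in\Lambda}v(j-i)\bar\eta_i+O(\sqrt N\mathbf 1_{j\in\partial}).
\]
Let $\tau_y$ and $\tau_y^\partial$ be the times that the label spends in $\Lambda$ and in $\partial$. Dynkin's formula gives
\begin{equation}\label{dynkin}
|\Theta_y-\Theta^K_y|\le|g_N|\Big(|F_y^{\rm in}|+|F_y^{\rm out}|+|\mathrm{Mart}_y|+\frac{CK}{\sqrt N}\,\tau_y+C\sqrt N\,\tau^\partial_y\Big).
\end{equation}
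Here $F_y^{\rm in}$ is the value of $F$ at time $0$ or at birth, and $F_y^{\rm out}$ is its value at time $T$.

At each time, every site of $\Lambda$ carries exactly one label, so sums over labels become sums over sites. By Parseval's identity and \eqref{Y},
\[
\E\sum_{j=0}^{N-1}N^2\big(F(j+1,\eta)-F(j,\eta)\big)^2=N\sum_{k>K}\frac{\hat v_k^2\,\E Y_k^2}{4\mu_k}\le\frac{CN}K .
\]
Likewise, the jumps of $\eta$ at fixed $j$ produce a quadratic variation whose rate, summed over $j$, is at most $N\sum_{k>K}\hat v_k^2/(4\mu_k)$. A simultaneous jump is a sum of two such increments. A birth is a jump from $0$ to $1$, or from $N$ to $N-1$, and it occurs at rate $N^2$. The martingales and the values at birth thus contribute at most $CTN/K$ to the mean sum of squares. The values at times $0$ and $T$ contribute at most $CN/K^3$.

From any site, the mean remaining lifetime is at most $1/8$, and the mean remaining time in $\partial$ is $O(N^{-2})$. By the Markov property, $\E\sum_y\tau_y^2\le CTN$ and $\E\sum_y(\tau_y^\partial)^2\le CTN^{-2}$. The last two terms of \eqref{dynkin} therefore contribute at most $CTK^2\le CTN/K$.
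\end{proof}

\section{Coherences and Classical Density Fluctuations}

In this section $g_N\to g$. We first show that, for a typical realization of the noise, the operators $Y_k$ at different times behave as the commuting Gaussian variables $\phi_k$. We then prove Theorem \ref{T1}.

\subsection{Nearest neighbour coherences are small}

Consider a sequence of adapted matrix processes $A$, indexed by $\Lambda$, on a fixed time interval. We call it \emph{slow} if $\|A\|\le C$ and $dA=\D A+r\,dt+dm$, where $m$ is a continuous martingale and, for every fixed $d$,
\[
\frac1N\sum_{|i-j|\le d}\E\int\big(|r_{ij}|\,dt+d\langle m_{ij},\overline m_{ij}\rangle\big)=o(N^2).
\]
Put $a_d(A)=N^{-1}\sum_{|i-j|=d}|A_{ij}|^2$.

\begin{lem}\label{slow}
If $A$ is slow, then $\E\int a_1(A)\,dt\to0$.
\end{lem}
\begin{proof}
Conjugation by the noise of the edge $\{j,j+1\}$ preserves the Hilbert--Schmidt norm of the corresponding $2\times2$ block. For $l$ outside the edge, its drift exchanges $|A_{jl}|^2$ and $|A_{j+1,l}|^2$ at rate $N^2$, and similarly for columns. For $d\ge1$, the term $\D A$ thus gives $a_0+\dots+a_d$ the drift $2N^2(a_{d+1}-a_d)+O(N)$.

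By the Cauchy--Schwarz inequality, $r$ and $m$ contribute $o(N^2)$ to the mean integrated drift. Since $\sum_da_d\le C$, we get $\E\int(a_{d+1}-a_d)dt\to0$ for each $d\ge1$. Hence $\limsup\E\int a_1dt\le C/d$ for every $d$.
\end{proof}

\subsection{A central limit theorem at fixed noise}

Fix $K$ and $L$, and put $\delta=T/L$ and $t_n=n\delta$. Define the vectors of $\mathbb R^{KL}$
\[
Z=(Y_k(t_n))_{k\le K,\,1\le n\le L},\qquad Z_\phi=(\phi_k(t_n))_{k\le K,\,1\le n\le L}.
\]

\begin{lem}\label{CLT}
For $\xi,\xi'\in\mathbb R^{KL}$, we have $\langle\U[e^{i\xi'\cdot Z}]\psi,\ \U[e^{i\xi\cdot Z}]\psi\rangle\to\E_\phi\,e^{i(\xi-\xi')\cdot Z_\phi}$ in probability.
\end{lem}
\begin{proof}
Let $\psi'_s$ and $\psi_s$ be the two unit vectors evolved up to time $s$. Put
\[
f_s=\sum_{k\le K}\ \sum_{n:\,t_n>s}(\xi-\xi')_{k,n}\,e^{-\mu_k(t_n-s)}e_k,\qquad \Xi_s=e^{iY(f_s)},\qquad z_s=\langle\psi'_s,\Xi_s\psi_s\rangle .
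\]
The process $z$ does not jump at the times $t_n$, and $z_T$ is the quantity of interest.

\emph{Drift.} The interaction commutes with $\Xi_s$, and a jump of $\eta$ changes $Y(f_s)$ by $O(N^{-3/2})$. Since $(\partial_s+\Delta_N)f_s=0$, the drift of $z$ is $-\langle\psi'_s,\Xi_s\hat q_s\psi_s\rangle+O(1/N)$, where
\[
\hat q_s=\frac1{2N}\sum_j(\nabla f_s)^2(j)\,(\hat n_j-\hat n_{j+1})^2 .
\]
The non-coincident cumulants of order $n$ of the stationary SSEP are $O(N^{1-n})$ \cite{DLS}. Together with \eqref{FK1}, this gives $\E\|(\hat q_s-\int\chi f_s'^2)\psi_s\|^2\to0$.

\emph{Martingale.} The commutator $[c_{j+1}^\dag c_j,\Xi_s]$ equals $c_{j+1}^\dag\Xi_sc_j$ times a scalar of size $O(N^{-3/2})$. The quadratic variation of $z$ therefore has rate at most $Ca_1(A)+C/N$, where
\[
A_{ij}=\langle c_j\psi'_s,\ \Xi_s\,c_i\psi_s\rangle,\qquad\|A\|\le1 .
\]
The process $A$ is slow on each interval $(t_{n-1},t_n)$. Indeed, the terms of It\^o's formula in which the bulk noise acts only on $c_j^\dag$ and $c_i$ form $\D A$. The interaction and the terms involving an increment of $\Xi_s$ give entries of $r$ of size $O(\sqrt N)$, and brackets of rate $O(1)$. The remaining terms come from the reservoirs. They are $O(N^2)$ and affect only the first and last rows and columns. By Lemma \ref{slow}, the martingale part of $z$ tends to $0$. Thus, in probability,
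\begin{equation}\label{zz}
z_T-\exp\Big(-\int_0^T\!\!\int_0^1\chi f_s'^2\,dx\,ds\Big)\Tr\big(\rho_0e^{iY(f_0)}\big)\to0 .
\end{equation}

\emph{Initial value.} Apply \eqref{zz} with $\xi'=0$ and a single insertion $e^{iY(f)}$ at time $T$. Then $z_T=\Tr(\rho_Te^{iY(f)})$, and by \eqref{Y} the last factor in \eqref{zz} is within $C_fe^{-4T}$ of $1$ in mean. The law of $\rho_T$ does not depend on $T$. Letting $T\to\infty$ and comparing with \eqref{OU}, we get $\Tr(\rho_0e^{iY(f)})\to\E_\phi e^{i\int f\phi}$ for every finite combination $f$ of the $e_k$. Inserting this in \eqref{zz} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The next lemma says that a typical incoming fermion is uncorrelated with any given bounded operator.

\begin{lem}\label{Bessel}
Let $O$ be an even operator of the modes in $\Lambda\cup R$. For $y,y'\in R$, put $J_{yy'}=\langle c_{y'}\psi,Oc_y\psi\rangle$. Then $\|J-\langle\psi,O\psi\rangle D\|_\HS\le C\|O\|$.
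\end{lem}
\begin{proof}
We have $c_y\psi=\sqrt{\nu_y}\,d_y\psi=\sqrt{\nu_y/(1-\nu_y)}\,c_{\tilde y}\psi$, and $c_{\tilde y}$ commutes with $O$. Moving $c_{\tilde y}$ to the left gives
\[
J_{yy'}=\nu_y\delta_{yy'}\langle\psi,O\psi\rangle-\nu_y\sqrt{\frac{\nu_{y'}}{1-\nu_y}}\ \langle d_y'^\dag d_{y'}\psi,\ O\psi\rangle .
\]
The vectors $d_y'^\dag d_{y'}\psi$ are orthonormal, and Bessel's inequality concludes.
\end{proof}

By stationarity we may prove the theorem at time $T$. Fix $T,K,L$ and $\varepsilon>0$. Choose finitely many smooth functions $\theta_p\ge0$ on $\mathbb R^{KL}$, each supported within distance $\varepsilon$ of a point $z^p$. We require that $\sum_p\theta_p\le1$, with equality on a ball which contains each of $Z$ and $Z_\phi$ with probability at least $1-\varepsilon$. Let $w_p=g\sum_{k\le K}z^p_{k,n}e_k$ on $(t_{n-1},t_n]$. For $j\in\Lambda$ we compare the vectors
\[
\Phi_j=c_j\,\U\psi,\qquad \Phi'_j=\sum_p\sum_{y\in R}U^{w_p}_{jy}\ \U[\theta_p(Z)]\,c_y\psi .
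\]
The Gram matrix $\langle\Phi_j,\Phi_i\rangle$ is $G_{ij}$. Call $G'$ the Gram matrix of $\Phi'$, and put $\varepsilon'=C_{K,T}(\varepsilon+L^{-1/2})$.

\emph{The matrix $G'$.} By Fourier inversion, $\U[\theta_p(Z)]$ is an integral of the unitaries $\U[e^{i\xi\cdot Z}]$ against an integrable function. Its norm is therefore bounded uniformly in $N$, and Lemma \ref{CLT} gives
\[
\langle\U[\theta_q(Z)]\psi,\ \U[\theta_p(Z)]\psi\rangle\to\E_\phi[\theta_p\theta_q(Z_\phi)] .
\]
Apply Lemma \ref{Bessel} to $O=\U[\theta_q(Z)]^\dag\U[\theta_p(Z)]$. A matrix on $\Lambda$ with bounded Hilbert--Schmidt norm is $O(N^{-1/2})$ for $\|\cdot\|_1$. Hence
\[
\E\big\|G'-\E_\phi\big[(VDV^\dag)_\Lambda\big]\big\|_1\to0,\qquad V=\sum_p\theta_p(Z_\phi)U^{w_p}.
\]
Since $\|U^w-U^{w'}\|\le\int\|w-w'\|_\infty dt$, we have $\E_\phi\|V-U^{g\phi^K}\|\le\varepsilon'$. Lemma \ref{dil} and \eqref{forget} then yield
\begin{equation}\label{Gp}
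\limsup_N\E\big\|G'-\E_\phi[G_T^{g\phi^K}]\big\|_1\le2\varepsilon'+e^{-4T}.
\end{equation}
The mean diagonal of $G^w$ is $\bar n$. So $\E\tr G'$ differs from $\E\tr G=\tr\bar n$ by at most the same amount.

\emph{The overlap.} Removing one particle changes $Z$ by $O(N^{-1/2})$. By \eqref{FK2},
\[
\frac1N\E\sum_{j}\langle\Phi'_j,\Phi_j\rangle=\frac1N\E\sum_{y\in R:\ X^y_T\in\Lambda}\eta_y(0)\sum_p\theta_p(Z)\,e^{-i\Theta_y+i\int w_p(X^y_t,t)dt}+o(1).
\]
The sum over $y$ has fewer than $N$ terms. By Lemma \ref{UV}, replacing $\Theta_y$ by $\Theta_y^K$ costs at most $C_TK^{-1/2}$. The remaining phase is bounded by $\int\|w_p-g_N\sum_{k\le K}\hat v_kY_k(t)e_k\|_\infty dt$. By \eqref{Y} and $\hat v_k\to1$, replacing the sum over $p$ by $1$ costs at most $\varepsilon'+o(1)$. Adding the labels $y\in\Lambda$ which survive until time $T$ costs at most $e^{-4T}$, and the result is then $\tr\bar n$.

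Expanding the square, we conclude that
\[
\limsup_N\frac1N\E\sum_j\|\Phi_j-\Phi'_j\|^2\le C\big(\varepsilon'+e^{-4T}\big)+C_TK^{-1/2}.
\]
The Cauchy--Schwarz inequality for Schatten norms gives
\[
\|G-G'\|_1\le\big(\sqrt{\tr G}+\sqrt{\tr G'}\big)\Big(\frac1N\sum_j\|\Phi_j-\Phi'_j\|^2\Big)^{1/2}.
\]
Combine this with \eqref{Gp}, and let successively $\varepsilon\to0$, $L\to\infty$, $K\to\infty$ and $T\to\infty$. \qed

\section{Loop Moments and the Dephasing Law}

Theorem \ref{T1} reduces the loop moments of $G$ to joint moments of non-interacting matrices that share the noise but have different potentials. This section computes them and then averages over the potentials.

\subsection{Loop equations with potentials}

Without potentials, the recursion below is an integrated form of the loop equations of \cite{HB,B26}. Let $w_1,\dots,w_n$ be continuous potentials, with indices modulo $n$, and write $G^a=G^{w_a}$. Given $f_1,\dots,f_n$ and a time $t$, let $f_a(s)$ solve for $s\le t$
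\begin{equation}\label{back}
\partial_sf_a+f_a''+i(w_a-w_{a+1})f_a=0,\qquad f_a(t)=f_a,
\end{equation}
with Dirichlet boundary conditions. Backwards in time this equation contracts the sup norm, the $L^2$ norm decays exponentially, and $2\int_{-\infty}^t\|f_a'(s)\|_2^2\,ds=\|f_a\|_2^2$.

\begin{prop}\label{P}
For piecewise continuous $f_a$, the trace $\tr(G^1_tf_1\cdots G^n_tf_n)$ converges in probability to a constant $m_t^{w_1,\dots,w_n}(f_1,\dots,f_n)$. For $n=1$ this constant is $\int\bar nf_1$. For $n\ge2$,
\begin{equation}\label{rec}
m_t^{w_1,\dots,w_n}(f_1,\dots,f_n)=2\sum_{a<b}\int_{-\infty}^tds\int_0^1dx\ f_a'(s)\,f_b'(s)\,p_{ab}(s)\,p_{ba}(s),
\end{equation}
where $p_{ab}(s)$ is the bounded function of $x$ defined by
\[
\int_0^1p_{ab}(s)\,f\,dx=m_s^{w_{a+1},\dots,w_b}\big(f_{a+1}(s),\dots,f_{b-1}(s),f\big).
\]
Moreover $N^{-1}\sum_j\E|G^w_{jj}-\bar n(j/N)|^2\to0$.
\end{prop}
\begin{proof}
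We remove the common potential $u$ by gauge invariance and argue by induction on $n$.

At each step it suffices to treat smooth potentials and $f_a\in C_c^\infty(0,1)$. Indeed, by \eqref{forget} and H\"older's inequality, the traces are asymptotically equicontinuous for local uniform convergence of the $w_a$ and for bounded $L^2$ convergence of the $f_a$. The right side of \eqref{rec} has the same continuity, by the energy estimate for \eqref{back}. For smooth data of this kind, $f_a(s)$ is smooth up to the boundary.

\emph{It\^o's formula.} Let the $f_a(s)$ be any smooth functions vanishing at $0$ and $1$. Put $P^{ab}=G^{a+1}f_{a+1}\cdots f_{b-1}G^b$, so that $P^{aa}$ is the full cyclic word without $f_a$. Under the trace, the conjugation by $e^{-idh}$ can be moved from the $G^a$ to the $f_a$, and
\[
i[dh,f]=-i\sum_j\nabla f(j)\big(E_{j+1,j}dW^j-E_{j,j+1}d\overline W^j\big).
\]
By \eqref{free}, the drift of $\tr(G^1f_1\cdots G^nf_n)$ is
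\begin{align}
&\sum_a\tr\Big(P^{aa}\big(\partial_s+\Delta_N+i(w_a-w_{a+1})\big)f_a\Big)+N^2\sum_a\tr(\cdots f_{a-1}D_\partial f_a\cdots)\nonumber\\
&\qquad+\sum_{a<b}\frac1N\sum_j\nabla f_a(j)\nabla f_b(j)\big(P^{ab}_{jj}P^{ba}_{j+1,j+1}+P^{ab}_{j+1,j+1}P^{ba}_{jj}\big).\label{ito}
\end{align}
The terms in $I_\partial$ have supplied the Dirichlet condition in $\Delta_N$. In the second sum $D_\partial$ replaces $G^a$. This sum is $O(1/N)$ when $n\ge2$, because both neighbouring functions are $O(1/N)$ at the end sites. The quadratic variation has rate at most
\begin{equation}\label{qv}
\frac CN\sum_a\|\nabla f_a\|_\infty^2\ a_1(P^{aa}).
\end{equation}
For $n=1$, take $f_1(s)$ as in \eqref{back} on a long time interval. The drift is deterministic up to $o(1)$, so the variance of $\tr(G^1f_1)$ tends to $0$. Its mean is $\tr(\bar nf_1)$.

\emph{Strong convergence of diagonals.} Suppose that the convergence of traces is known for $n$ factors, and let $P=G^1f_1\cdots f_{n-1}G^n$. We show that the diagonal of $P$ converges strongly in $L^2(d\mathbb P\,ds\,dx)$ on bounded time intervals.

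The process $P$ is slow. The drift of $dP-\D P$ is a sum of terms of norm $O(N)$ and of terms of bounded rank and norm $O(N^2)$. Its martingale part is a sum of terms $P_1[dh,f_a]P_2$ with $P_1,P_2$ bounded, whose entries have brackets of rate $O(1)$.

Let $\pi_k=\tr(Pe_k)$ be the Fourier coefficients of the diagonal, so that $\sum_k|\pi_k|^2\le C$. Use \eqref{ito} and \eqref{qv} with $f_n=e_k$. The drift of $\pi_k$ is $-\mu_k\pi_k+O(k)$, and its bracket has rate at most $C(1+\mu_ka_1(P))/N$. It\^o's formula for $\sum_{k>K}|\pi_k|^2/\mu_k$ gives
\[
\E\int\sum_{k>K}|\pi_k|^2ds\le\frac C{\sqrt K}+\frac CN+C\,\E\int a_1(P)\,ds .
\]
The last term tends to $0$ by Lemma \ref{slow}. Each $\pi_k$ converges by assumption, so the diagonal converges strongly.

For $n=1$ this proves the last claim of the proposition. Indeed, by gauge invariance, the law of the diagonal of $G^w_s$ depends neither on $w$ nor on $s$.

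\emph{Induction step.} For $n\ge2$, take $f_a(s)$ as in \eqref{back} and integrate \eqref{ito} over $[t-T,t]$. The first line and the martingale tend to $0$. The words in the second line have fewer than $n$ factors, so their diagonals converge strongly to $p_{ab}$ and $p_{ba}$. The trace at time $t-T$ is bounded by $C\|f_1(t-T)\|_2+o(1)$. Letting $T\to\infty$ gives \eqref{rec}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $\phi_{(1)},\dots,\phi_{(n)}$ be independent copies of $\phi$. By Theorem \ref{T1}, Proposition \ref{P} and dominated convergence,
\begin{equation}\label{loops}
\tr(Gf_1\cdots Gf_n)\ \to\ \lim_{K\to\infty}\E_\phi\ m_0^{\,g\phi^K_{(1)},\dots,\,g\phi^K_{(n)}}(f_1,\dots,f_n)
\end{equation}
in probability. The sequence on the right is Cauchy by Theorem \ref{T1}.

For $n=2$ we have $p_{12}=p_{21}=\bar n$. The potentials cancel in the product $f_1f_2$, so that
\[
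\frac d{ds}\int\bar n^2f_1f_2\,dx=2\int\bar n^2f_1'f_2'\,dx-2(\beta-\alpha)^2\int f_1f_2\,dx .
\]
Hence \eqref{rec} becomes
\[
m_0^{w_1,w_2}(f_1,f_2)=\int\bar n^2f_1f_2\,dx+2(\beta-\alpha)^2\int_0^\infty ds\int f_1(-s)f_2(-s)\,dx .
\]
The first term is the contribution of the diagonal of $G$, by Theorem \ref{T1} and the last claim of Proposition \ref{P}. In the second term, represent $f_1(-s)$ and $f_2(-s)$ by the Feynman--Kac formula with paths $B$ and $B'$. The field $w_1-w_2$ is Gaussian, with $2g^2$ times the covariance of $\phi^K$. Averaging over it gives \eqref{two}, with $Q_s$ replaced by the variance $Q_s^K$ computed from $\phi^K$.

To remove the cutoff, let $\mathsf p_t$ be the Dirichlet heat kernel on $(0,1)$. On the event $\{\tau>s\}$, put
\begin{equation}\label{Q}
H(y,r)=\int_{r\vee0}^s\big(\mathsf p_{t-r}(y,B_t)-\mathsf p_{t-r}(y,B'_t)\big)dt,\qquad Q_s=2\int_{-\infty}^s\!dr\int_0^1\chi\,(\partial_yH)^2dy .
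\end{equation}
By \eqref{OU}, $Q^K_s$ is given by the same formula with $H$ projected on $e_1,\dots,e_K$. Expanding in modes shows that $2\iint(\partial_yH)^2\le C\int_0^s\!\int_0^s|t-r|^{-1/2}dt\,dr<\infty$. So $Q_s^K\to Q_s$, which gives the precise meaning of $Q_s$ and proves \eqref{two}. At $g=0$ the right side of \eqref{two} equals
\begin{equation}\label{g0}
(\beta-\alpha)^2\iint f_1(x)f_2(y)\,(x\wedge y-xy)\,dx\,dy ,
\end{equation}
and $\mathcal C(0)=(\beta-\alpha)^2/12$.

We turn to \eqref{aak}. From \eqref{OU} and $\chi''=-2(\beta-\alpha)^2$, an integration by parts gives, for $t>0$,
\[
\E\,\phi(x,t)\phi(y,0)=\chi(y)\,\mathsf p_t(x,y)-(\beta-\alpha)^2\int_t^\infty\mathsf p_r(x,y)\,dr .
\]
The last term is bounded, and $\mathsf p_t\le(4\pi t)^{-1/2}$. By Brownian scaling and dominated convergence, $s^{-3/2}Q_s$ tends in law to $\chi(x)Q_*$ as $s\to0$, for each $x\in(0,1)$. After the change of variable $s=|g|^{-4/3}\sigma$, the integrand of $\mathcal C(g)$ thus tends to $\E\exp(-\sigma^{3/2}\chi(x)Q_*)$. Its integral over $\sigma$ is $\Gamma(\frac53)\chi(x)^{-2/3}\E[Q_*^{-2/3}]$.

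It remains to justify the exchange of limits. By Lemma \ref{ball} of the Appendix,
\[
\E_x[e^{-g^2Q_s};\tau>s]\le C\min\Big(e^{-s},\ \big(g^2(s\wedge1)^{3/2}\big)^{-9/10}\Big).
\]
For $s\le1$ this is at most $C\min(1,\sigma^{-27/20})$, which is integrable. The range $s\ge1$ contributes $O(|g|^{-9/5}\log|g|)=o(|g|^{-4/3})$. This proves \eqref{aak}, including the finiteness of the constant. \qed

\section{Entanglement and Weak Measurements}

We now assume only that $g_N=o(N^{1/6})$, which is the hypothesis of Theorem \ref{T3}. The idea is to measure the first $K$ density modes weakly. Given the record, the interaction acts as a known potential, so the state is almost Gaussian. The measurement involves too little entropy to affect $S(\rho_I)/N$. The replacement of an interaction by measurement and feedback is borrowed from \cite{Hof,KTM}. Here it is only a device in the proof.

Choose $K=\lceil(N(1+g_N^2))^{1/4}\rceil$, so that
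\begin{equation}\label{K}
g_N^2/K\to0,\qquad K^3/N\to0 .
\end{equation}
Fix $T\ge1$. Keep the notation $\delta$, $t_n$ and $Z$, but let $L$ be a large power of $2$ depending on $N$. Put $\sigma^2=1/(K^2\delta)$. Let $\omega$ be the square root of the centred Gaussian density of covariance $\sigma^2\mathrm{Id}$ on $\mathbb R^{KL}$, and set
\[
\M_p=\U[\omega(p-Z)],\qquad \int\M_p^\dag\M_p\,dp=1 .
\]
We write $\mathbf E$ for the expectation under $d\mathbb P\,\|\M_p\psi\|^2dp$, and $\rho^p$ for the state defined by $\M_p\psi$.

\subsection{The measurement does not change the entropy}

We use standard entropy inequalities, for which see \cite{Holevo}.

\begin{lem}\label{Hol}
We have $|\E S(\rho_I)-\mathbf ES(\rho^p_I)|\le C_TK^3$.
\end{lem}
\begin{proof}
View $p\mapsto\M_p\psi$ as a unit vector of the system coupled to a pointer space $L^2(\mathbb R^{KL})$. Measuring $p$ leaves the system in the state $\rho^p$. Measuring the Fourier variable $\xi$ leaves it in the state $\U[e^{-i\xi\cdot Z}]\psi$, and $\xi$ is independent of the noise. In the second case the insertions are phase kicks. By gauge invariance and Lemma \ref{dil}, the mean entropy of $I$ is then $\E S(\rho_I)$.

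Either measurement lowers the average entropy of $I$ by an amount between $0$ and the entropy $S_{\rm pt}$ of the pointer. Indeed, this amount is a Holevo quantity. It is monotone in the subsystem, and it equals $S_{\rm pt}$ for the whole system. So it suffices to show that $\E S_{\rm pt}\le C_TK^3$.

The pointer consists of $KL$ oscillators with vacuum $\omega$. The oscillator along a unit vector $o$ has number operator
\[
\frac{(o\cdot p)^2}{4\sigma^2}+\sigma^2(o\cdot\xi)^2-\frac12 .
\]
The law of $\xi$ is that of the vacuum. By \eqref{FK1}, $p$ is distributed as $Z$ plus an independent Gaussian of covariance $\sigma^2\mathrm{Id}$. The mean occupation is therefore $K^2\delta\,\E(o\cdot Z)^2/4$.

For each $k$, use the Haar basis in the time index $n$. The constant vector has occupation at most $K^2T$. Each of the $2^r$ vectors of level $r$ has zero sum and is supported on a time interval of length $T2^{-r}$. By \eqref{Y}, its occupation is at most $K^2\mu_kT^24^{-r}$.

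An oscillator of mean occupation $x$ has entropy at most
\[
\mathfrak b(x)=(x+1)\log(x+1)-x\log x\le C\min(x^{1/4},x^{3/4}).
\]
By subadditivity of the entropy and concavity of $\mathfrak b$,
\[
\E S_{\rm pt}\le K\Big(\mathfrak b(K^2T)+\sum_{r\ge0}2^r\,\mathfrak b(\pi^2K^4T^24^{-r})\Big)\le C_TK^3.\qedhere
\]
\end{proof}

\subsection{The conditioned evolution is almost linear}

Let $U^p$ be the one-body propagator with potential $u$ and, at each time $t_n$, the kick
\[
\exp\Big(-i\delta g_N\sum_{k\le K}\hat v_k\,p_{k,n}\,e_k\Big).
\]
Put $\hat c_y=\sum_x\overline{U^p_{xy}}\,c_x$, and
\[
\mathcal E=\E\int\sum_y\|\hat c_y\M_p\psi-\M_pc_y\psi\|^2\,dp .
\]
The partner modes $\tilde y$ contribute $0$ to this sum.

\begin{lem}\label{lin}
If $L$ is large enough, depending on $N$, then $\mathcal E\le C_T(K^3+g_N^2N/K)=o(N)$.
\end{lem}
\begin{proof}
Expand the square, with $y$ running over $\Lambda\cup R$. Since $U^p$ is unitary and $\M_p$ conserves the particle number, each of the two diagonal terms equals $\E\sum_y\eta_y(0)$.

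The cross term is given by \eqref{FK2}. Define two vectors of $\mathbb R^{KL}$ by
\[
(\mathbf a_y)_{k,n}=\delta g_N\hat v_k\,e_k(X^y_{t_n}/N),\qquad(\mathbf b_y)_{k,n}=N^{-1/2}e_k(X^y_{t_n}/N).
\]
The contribution of an occupied label is the Gaussian integral
\[
\int\omega(p-Z+\mathbf b_y)\,\omega(p-Z)\,e^{ip\cdot\mathbf a_y-i\Theta_y}dp=\exp\Big(-\frac{|\mathbf b_y|^2}{8\sigma^2}-\frac{\sigma^2|\mathbf a_y|^2}2+i\big(\mathbf a_y\cdot Z-\Theta_y-\tfrac12\mathbf a_y\cdot\mathbf b_y\big)\Big).
\]
Since $|\mathbf a_y\cdot\mathbf b_y|\le\sigma^{-2}|\mathbf b_y|^2+\sigma^2|\mathbf a_y|^2$, we obtain
\[
\mathcal E\le C\,\E\sum_y\Big(\sigma^{-2}|\mathbf b_y|^2+\sigma^2|\mathbf a_y|^2+(\Theta_y-\mathbf a_y\cdot Z)^2\Big).
\]
There is one label per site, so $\sum_y|\mathbf b_y|^2=KL$ and $\sum_y|\mathbf a_y|^2\le C\delta^2g_N^2NKL$. The first two terms thus give $TK^3$ and at most $CTg_N^2N/K$. Finally, $\mathbf a_y\cdot Z$ is a Riemann sum for $\Theta_y^K$. At fixed $N$ it converges boundedly as $L\to\infty$, and Lemma \ref{UV} controls the last term.
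\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $\mathcal G$ be the one-body matrix of $\rho^p$ on all the modes. Consider the projections on the modes $d_y$, on the modes $d'_y$, and on $\Lambda$. Call $\Pi$, $\Pi'$ and $\Pi''$ their conjugates by $U^p$, so that $\Pi+\Pi'+\Pi''=1$.

\emph{There are few excitations.} The sum defining $\mathcal E$ is unchanged if we use the modes $d_y,d'_y$ in place of $c_y,c_{\tilde y}$. As $d'_y\psi=0$, this gives $\mathbf E\Tr\Pi'\mathcal G\le\mathcal E$.

Let $n_0\le N$ be the mean initial number of particles in $\Lambda$. The triangle inequality gives $\mathbf E\Tr\Pi''\mathcal G\le(\sqrt{n_0}+\sqrt{\mathcal E})^2$. The total number of particles is conserved, so $\mathbf E\Tr\mathcal G=\Tr\Pi+n_0$. Therefore
\begin{equation}\label{exc}
\mathbf E\big[\Tr\Pi'\mathcal G+\Tr\Pi(1-\mathcal G)\big]\le3\mathcal E+2\sqrt{N\mathcal E}=o(N).
\end{equation}

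\emph{The law of $U^p$.} Given $\rho_0$ and the noise, the density of the outcomes up to time $t_n$ depends on the noise only up to $t_n$. So under $\mathbf E$ the noises remain Brownian in the filtration enlarged by the past outcomes, and the kicks are adapted. By gauge invariance, $U^p$ is a diagonal unitary times a matrix distributed as $U^0$.

This has two consequences. First, $\mathbf E\Tr(\mathbf 1_\Lambda\Pi'')\le Ne^{-4T}$. Second, by Lemma \ref{dil}, the spectrum of the block $\Pi_I=(U^pDU^{p\dag})_I$ is distributed as that of $(\tilde G^0_T)_I$.

\emph{Reduction to $2N$ modes.} Let $k$ and $k'$ be the projections on $\Pi\,\ell^2(\Lambda)$ and $(1-\Pi)\,\ell^2(\Lambda)$. The sum $\mathfrak k$ of these two orthogonal subspaces contains $\ell^2(\Lambda)$ and has dimension at most $2N$. On $\mathfrak k$ we have $\Pi=k$.

Since $\mathbf 1_\Lambda\Pi\mathbf 1_\Lambda\le\max(\alpha,\beta)<1$, we have
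\[
k'\le C(1-\Pi)\mathbf 1_\Lambda(1-\Pi)\le2C(\Pi'+\Pi''\mathbf 1_\Lambda\Pi'').
\]
Also $k\le\Pi$. Let $\mathcal G_{\mathfrak k}$ be the compression of $\mathcal G$ to $\mathfrak k$. Using $0\le\mathcal G\le1$ and \eqref{exc}, we get
\begin{equation}\label{close}
\mathbf E\|\mathcal G_{\mathfrak k}-k\|_\HS^2\le\mathbf E\big[\Tr k(1-\mathcal G)+\Tr k'\mathcal G\big]\le N\big(Ce^{-4T}+o(1)\big).
\end{equation}
The same bound holds for the sub-block $\mathcal G_I-\Pi_I$.

\emph{The entropy.} For any set of modes, $\Tr\s(\mathcal G)-S(\rho^p)$ is the relative entropy of $\rho^p$ with respect to the number conserving Gaussian state with the same one-body matrix. Relative entropy is nonnegative and decreases under restriction. Hence
\[
0\le\Tr\s(\mathcal G_I)-S(\rho^p_I)\le\Tr\s(\mathcal G_{\mathfrak k})-S(\rho^p_{\mathfrak k})\le\Tr\s(\mathcal G_{\mathfrak k}).
\]
The function $\s$ is H\"older continuous of exponent $1/2$. By the Hoffman--Wielandt inequality, for matrices $0\le A,A'\le1$ of size at most $2N$,
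\[
|\Tr\s(A)-\Tr\s(A')|\le CN^{3/4}\|A-A'\|_\HS^{1/2}.
\]
We apply this to the pairs $(\mathcal G_{\mathfrak k},k)$, $(\mathcal G_I,\Pi_I)$ and $((\tilde G^0_T)_I,(G^0_T)_I)$, noting that $\s(k)=0$. With \eqref{close}, \eqref{forget}, Lemma \ref{Hol} and \eqref{K}, we obtain
\[
\limsup_N\big|N^{-1}\E S(\rho_I)-\E\tr\s(G^0_I)\big|\le Ce^{-T}.
\]
The left side does not depend on $T$, so it vanishes. By Proposition \ref{P} with $f_a=\mathbf 1_I$, the spectral measure of $G^0_I$ converges, and the limit $s_I$ exists.

Finally, the function $\s(x)+2x^2$ is concave, so its trace does not decrease when the off-diagonal blocks of $G^0_{I\cup J}$ are erased. This gives
\[
\Tr\s(G^0_I)+\Tr\s(G^0_J)-\Tr\s(G^0_{I\cup J})\ge4\sum_{i\in NI,\ j\in NJ}|G^0_{ij}|^2,
\]
and \eqref{g0} yields the bound on the mutual information. \qed

\appendix
\section{A Small Ball Estimate}

\begin{lem}\label{ball}
For all $x\in(0,1)$, $s>0$ and $\varepsilon>0$,
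\[
\mathbb P_x\big(Q_s\le\varepsilon(s\wedge1)^{3/2},\ \tau>s\big)\le C\varepsilon^{9/10}.
\]
\end{lem}
\begin{proof}
We may assume that $\varepsilon\le1$. Put $\varrho=\varepsilon^{-1/80}$, $s'=(s\wedge1)/(100\varrho^2)$ and $\ell=\varrho\sqrt{s'}\le1/10$.

There is a smooth function $b$ on $[0,1]$ with the following properties. It vanishes at $0$ and $1$, and has slope $1$ within distance $\ell$ of $x$. It satisfies $\|b'\|_2\le C\ell^{1/2}$, and it has a primitive of $L^2$ norm at most $C\ell^{5/2}$. To construct it, let $\kappa$ be an even cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. If $x$ is at distance at least $2\ell$ from the ends, take $b(y)=(y-x)\kappa((y-x)/\ell)$. Otherwise replace $x$ by the nearest end and $\ell$ by $3\ell$ in this formula.

The function $H$ in \eqref{Q} solves $-(\partial_r+\partial_y^2)H=\delta_{B_r}-\delta_{B'_r}$ for $0<r<s$. For $l=1,2$, test this equation on $[0,s']$ against $\sin(\pi lr/s')\,b(y)$. Since $\chi$ is bounded below, the Cauchy--Schwarz inequality gives
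\[
\Big|\int_0^{s'}\sin\Big(\frac{\pi lr}{s'}\Big)\big(b(B_r)-b(B'_r)\big)dr\Big|\le C\sqrt{s'}\Big(\frac{\ell^{5/2}}{s'}+\ell^{1/2}\Big)\sqrt{Q_s}\le C\varrho^{5/2}s'^{3/4}\sqrt{Q_s}.
\]
Outside an event of probability at most $Ce^{-\varrho^2/4}$, both paths stay within distance $\ell$ of $x$ up to time $s'$. Then $b(B_r)-b(B'_r)=B_r-B'_r$. The left side becomes $s'^{3/2}|\mathcal N_l|$, where $(\mathcal N_1,\mathcal N_2)$ is a nondegenerate Gaussian vector with a fixed law.

On the event of the lemma, this forces $\mathcal N_1^2+\mathcal N_2^2\le C\varrho^8\varepsilon$. The probability is therefore at most $C\varrho^8\varepsilon+Ce^{-\varrho^2/4}\le C\varepsilon^{9/10}$.
\end{proof}

\end{document}
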